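\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[Quantization for log-determinant functionals]{The optimal range for quantization of log-determinant functionals in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study critical points of the Branson--{\O}rsted functionals $\gamma_1I+\gamma_2II+\gamma_3III$ on closed four-manifolds, with $\gamma_2,\gamma_3\neq0$. Esposito and Malchiodi proved volume quantization under blow-up when $\gamma_2/\gamma_3\geq6$. We show that their conclusion holds on all closed four-manifolds if and only if $\gamma_2/\gamma_3>0$. Throughout this range, critical metrics then exist in every non-resonant conformal class. The new tools are a Carleman-type inequality and a monotonicity formula, which apply where the operator ceases to be monotone.
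\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 35B44, 35J35, 53C18, 58J52}

\section{Introduction}

The regularized determinant of an elliptic operator on a closed Riemannian manifold $(M,g)$ is defined by analytic continuation of its spectral zeta function. Although it is a global quantity, its change under a conformal deformation $\tilde g=e^{2w}g$ can be computed when the operator is conformally covariant. For the Laplacian of a surface this is Polyakov's formula \cite{Po}, whose extremals were studied in \cite{OPS}.

In dimension four, Branson and {\O}rsted \cite{BO} expressed the logarithmic change of the determinant as $F_\gamma=\gamma_1I+\gamma_2II+\gamma_3III$. The numbers $\gamma_i$ depend on the operator, and
\begin{align*}
I[w]&=4\int |W|^2w\,dv-\Big(\int|W|^2dv\Big)\log\fint e^{4w}dv,\\
II[w]&=\int wPw\,dv+4\int Qw\,dv-\Big(\int Q\,dv\Big)\log\fint e^{4w}dv,\\
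III[w]&=12\int(\Delta w+|\n w|^2)^2dv-4\int(w\Delta R+R|\n w|^2)\,dv .
\end{align*}
Here $W$ is the Weyl tensor, $R$ the scalar curvature, $Q=\frac1{12}(-\Delta R+R^2-3|\Ric|^2)$, and
$Pw=\Delta^2w-\dv(\frac23R\n w-2\Ric\n w)$ is the Paneitz operator. Critical points correspond to conformal metrics with constant \emph{$U$-curvature}, where
$$U_g=\gamma_1|W|^2+\gamma_2Q-\gamma_3\Delta R .$$
This curvature obeys the law $e^{4w}U_{\tilde g}=U_g+\mathcal N_g(w)$, with
$$\mathcal N_g(w)=\frac{\gamma_2}2Pw+6\gamma_3\Delta(\Delta w+|\n w|^2)-12\gamma_3\dv\big[(\Delta w+|\n w|^2)\n w\big]+2\gamma_3\dv(R\n w).$$

For $\gamma_2,\gamma_3>0$ and $\int U_g\,dv<8\pi^2\gamma_2$, Chang and Yang \cite{CY} found a minimizer of $F_\gamma$. Above this threshold one looks for saddle points, and compactness of solutions becomes the central issue. For the functional $II$ alone, and when $\ker P=\R$, compactness was studied in \cite{DR,Ma} and existence in \cite{DM}. Esposito and Malchiodi \cite{EM} treated the quasilinear equation under the assumption $\gamma_2/\gamma_3\geq6$, which makes the principal part of $\mathcal N_g$ monotone. To our knowledge that range has not been enlarged since. Our first result only asks the two coefficients to have the same sign.

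\begin{thm}\label{t:main}
Let $(M,g)$ be a closed connected four-manifold and let $\gamma_2\gamma_3>0$. Let $w_n$ be smooth solutions of
\begin{equation}\label{eq:main}
\mathcal N_g(w_n)+\tilde U_n=\mu_ne^{4w_n},\qquad \int e^{4w_n}dv=1,\qquad \mu_n=\int\tilde U_n\,dv,
\end{equation}
where $\tilde U_n\to U_g$ in $C^1(M)$. Then a subsequence satisfies one of the following:
\begin{itemize}
\item[i)] $w_n-\fint w_n\,dv$ is bounded in $C^{4,\alpha}(M)$, $0<\alpha<1$;
\item[ii)] $\max w_n\to+\infty$, $\fint w_n\,dv\to-\infty$, and there are distinct points $p_1,\dots,p_l$, $l\geq1$, such that
$$\mu_ne^{4w_n}dv\rightharpoonup 8\pi^2\gamma_2\sum_{i=1}^l\delta_{p_i}.$$
\end{itemize}
In particular, only i) can occur when $\int U_g\,dv\notin8\pi^2\gamma_2\N$.
\end{thm}

The case $\gamma_2/\gamma_3\geq6$ is \cite[Theorem 1.1]{EM}, which we quote. We give a proof for $0<\gamma_2/\gamma_3\leq6$ that does not depend on it.

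\begin{rem}
For $0<\gamma_2/\gamma_3\le6$ we also show that exactly one bubble forms at each $p_i$, and that it is a round sphere. This includes the conformal Laplacian, for which $\gamma_2/\gamma_3=6$. Spherical profiles were expected in \cite[Remark 5.3]{EM}.
\end{rem}

The range in Theorem \ref{t:main} is optimal. The next result applies, for instance, to the determinant of the Paneitz operator, where $(\gamma_2,\gamma_3)=(-14,8/3)$.

\begin{thm}\label{t:sharp}
Let $\gamma_2\gamma_3<0$. On the flat torus $\R^4/(2\pi\mathbb Z)^4$ there are smooth solutions of \eqref{eq:main}, with $\tilde U_n\to U_g=0$ in $C^1$, such that $\sup_n\|w_n\|_\infty<\infty$ and $\|w_n\|_{C^4}\to\infty$. Hence no subsequence satisfies i) or ii).
\end{thm}

Combining Theorem \ref{t:main} with the min-max scheme of \cite{DM,EM}, we extend \cite[Theorem 1.3]{EM} to all coefficients of equal sign.

\begin{thm}\label{t:ex}
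Let $(M,g)$ be a closed connected four-manifold, let $\gamma_2\gamma_3>0$, and assume $\int U_g\,dv\notin8\pi^2\gamma_2\N$. Then some smooth metric conformal to $g$ has constant $U$-curvature.
\end{thm}

Two obstacles appear below the value $6$, and both can be seen on the functions $-a\log|x|$ in $\R^4$ (see \eqref{eq:radial}). If $0<\gamma_2/\gamma_3<6$, different slopes $a$ can produce the same Dirac mass, so the theory of fundamental solutions in \cite{EM} is not available. If $0<\gamma_2/\gamma_3\leq\frac32$, a non-zero slope produces no mass at all, and the coercivity behind the a priori estimates of \cite{EM} is lost as well.

In Section \ref{s:est} we recover coercivity by testing the equation with $e^{\pm w}$. Conformal covariance turns the identity for $e^{-w}$ into an inequality of Carleman type. It implies that $e^{-w}$ is a doubling weight, and hence that $w$ is bounded in $BMO$. The idea of basing the blow-up analysis on a $BMO$ bound and a Pohozaev identity comes from \cite{EM}.

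In Section \ref{s:entire} we classify the limits of rescaled solutions. The main step is to prove that they have non-negative scalar curvature, by means of a monotonicity formula for spherical means. For constant $U$-curvature, our two weighted identities amount to a differential inequality for the scalar curvature and to Obata's integration by parts. These tools were used for uniqueness on $S^4$ by Gursky \cite{Gu}, and on Einstein manifolds by Case \cite{Ca}; see also \cite{LW}. Section \ref{s:blow} proves Theorem \ref{t:main}, following the scheme of isolated simple blow-up points due to Schoen and Li (see \cite{Li}). Theorems \ref{t:ex} and \ref{t:sharp} are proved in Sections \ref{s:ex} and \ref{s:opp}, and an appendix contains two auxiliary results.

We do not know whether non-resonance can be dropped from Theorem \ref{t:ex}. It is needed for compactness, as the round sphere shows. As in \cite{EM}, the degenerate cases $\gamma_2\gamma_3=0$ are not considered.

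\medskip\noindent{\bf Notation.} We set $\N=\{1,2,\dots\}$ and omit volume elements. The injectivity radius is $i_0$, and $B_r$ is a ball of radius $r$; balls in the same formula are concentric. A \emph{cut-off for $B_r$} is a function $\eta\in C_0^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $r|\n\eta|+r^2|\n^2\eta|\le C$. The \emph{flux} of a vector field through a sphere is the integral of its outer normal component. Results of \cite{EM} are numbered as in the 2019 arXiv version.

\section{Weighted estimates and bounded mean oscillation}\label{s:est}

When $\gamma_2+12\gamma_3\ne0$ we set
$$\tau=\frac{12\gamma_3}{\gamma_2+12\gamma_3},\qquad\theta=\frac{3\tau-1}2,\qquad N_g=\frac{2\,\mathcal N_g}{\gamma_2+12\gamma_3},\qquad m_0=16\pi^2(1-\tau).$$
The mass $8\pi^2\gamma_2$ for $\mathcal N_g$ corresponds to the mass $m_0$ for $N_g$. In Sections \ref{s:est}--\ref{s:blow} and in the appendix we assume $0<\gamma_2/\gamma_3\le6$, that is,
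$$\tfrac23\le\tau<1,\qquad\tfrac12\le\theta<1 .$$
Let $S=S_w=\Delta w+|\n w|^2$, so that $e^{2w}g$ has scalar curvature $e^{-2w}(R-6S)$. Then
\begin{equation}\label{eq:N}
N_g(w)=(1-\tau)Pw+\tau\Big[\Delta S-2\dv(S\n w)+\tfrac13\dv(R\n w)\Big],
\end{equation}
and the transformation law of $U$ gives
\begin{equation}\label{eq:cocycle}
N_g(z+\xi)=N_g(z)+e^{4z}N_{e^{2z}g}(\xi).
\end{equation}

By Bochner's formula the third derivatives in the nonlinear terms cancel:
\begin{equation}\label{eq:semi}
N_g(w)=\Delta^2w+2\tau\big[|\n^2w|^2-(\Delta w)^2-\dv(|\n w|^2\n w)\big]+\cdots
\end{equation}
The omitted terms are linear in $\n w$, $\n^2w$ and $\n w\otimes\n w$, with curvature coefficients. Thus, for solutions of $N_g(w)+V=\nu e^{4w}$, bounds on $|\n w|$, $|\n^2w|$, $|\nu|e^{4w}$ and $\|V\|_{C^1}$ give interior $C^{3,\alpha}$ bounds on $\n w$, by $L^p$ and Schauder theory. If $V=0$ they bound all derivatives. We refer to this fact as \emph{elliptic estimates}.

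Let $N_0$ be the operator of the Euclidean metric. In normal coordinates $g_{ij}=\delta_{ij}+O(|x|^2)$ and $\partial g_{ij}=O(|x|)$. Hence, for $A\geq1$,
\begin{equation}\label{eq:error}
|\partial^ku|\le A|x|^{-k}\ \ (1\le k\le4)\quad\Longrightarrow\quad|N_g(u)-N_0(u)|\le CA^3|x|^{-2}.
\end{equation}
We have $N_0(w)=\dv\Phi(w)$, where
$$\Phi(w)=\n(\Delta w+\tau|\n w|^2)-2\tau S\n w .$$
If $w$ is radial, put $a=-x\cdot\n w$ and let primes denote derivatives in $t=\log|x|$. Direct computation gives
\begin{equation}\label{eq:radial}
\begin{gathered}
|x|^2S=a(a-2)-a',\qquad|x|^2\,x\cdot\Phi(w)=q(a)-a'',\qquad|x|^4N_0(w)=(q(a)-a'')',\\
q(a):=4a-6\tau a^2+2\tau a^3,\qquad \frac{dq}{da}=4+6\tau a(a-2).
\end{gathered}
\end{equation}
In particular $\Phi(-a\log|x|)$ has flux $2\pi^2q(a)$, and $2\pi^2q(2)=m_0$.

Let $E$ be the trace-free part of $\n^2w-dw\otimes dw=-e^w\n^2e^{-w}$, and set
$$D=\n S-2S\n w,\qquad\mathcal R=\tfrac43(1-\theta)\,e^w\dv(e^{-w}\Ric\n w)+\tfrac{2\theta-1}3\dv(R\n w).$$

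\begin{lem}\label{l:id}
Every smooth $w$ satisfies
\begin{align}
N_g(w)&=\dv D+(1-\theta)\big(S^2-\tfrac43|E|^2\big)+\mathcal R,\label{eq:id0}\\
e^{-w}N_g(w)&=\Delta(e^{-w}S)-e^{-w}\big[\theta S^2+\tfrac43(1-\theta)|E|^2\big]+e^{-w}\mathcal R,\label{eq:id-}\\
e^{w}N_g(w)&=\tfrac43\dv\dv(e^wE)+e^w\big[(1-\theta)S^2+\tfrac43\theta|E|^2\big]\label{eq:id+}\\
&\qquad+e^w\big[\mathcal R-\tfrac43\dv(\Ric\n w)\big],\notag\\
\dv(e^{\pm w}|\n w|^2\n w)&=e^{\pm w}\big[\pm|\n w|^4+\tfrac32S|\n w|^2+2E(\n w,\n w)\big].\label{eq:id4}
\end{align}
\end{lem}

\begin{proof}
The definition of $E$ gives
\begin{gather*}
\n^2w\,\n w=E\n w+\big(\tfrac14S+\tfrac12|\n w|^2\big)\n w,\\
|\n^2w|^2-2\n^2w(\n w,\n w)=|E|^2+\tfrac14S^2-S|\n w|^2 .
\end{gather*}
The first relation implies \eqref{eq:id4}. The second, with Bochner's formula applied to $\Delta^2w=\Delta S-\Delta|\n w|^2$, yields
$$\Delta^2w=\dv D+\tfrac32S^2-2|E|^2-2\Ric(\n w,\n w).$$
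Inserting this in \eqref{eq:N} and using $\frac32(1-\tau)=1-\theta$, we get \eqref{eq:id0}. Since $e^w\Delta(e^{-w}S)=\dv D+S^2$, \eqref{eq:id-} follows.

Next, the first relation and $\dv\n^2w=\n\Delta w+\Ric\n w$ give
$$\dv(e^wE)=e^w\big(\tfrac34D-E\n w+\Ric\n w\big).$$
Take one more divergence and use $\langle E,\n^2w\rangle=|E|^2+E(\n w,\n w)$. The result is
$$\dv\dv(e^wE)=e^w\big[\tfrac34\dv D-|E|^2+\dv(\Ric\n w)\big],$$
which together with \eqref{eq:id0} proves \eqref{eq:id+}.
\end{proof}

\begin{lem}\label{l:cacc}
There are $c,C>0$ such that, for $2r<i_0$, any cut-off $\eta$ for $B_r$ and any smooth $w$,
\begin{equation}\label{eq:cacc}
c\int\eta^4e^{\pm w}\big(S^2+|E|^2+|\n w|^4\big)\le\pm\int\eta^4e^{\pm w}N_g(w)+\frac C{r^4}\int_{B_{2r}}e^{\pm w}.
\end{equation}
The same holds with $\eta\equiv1$, $r=1$ and $M$ in place of $B_{2r}$. In $\R^4$, \eqref{eq:cacc} holds for all $r>0$.
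\end{lem}

\begin{proof}
Multiplying \eqref{eq:id4} by $\eta^4$ and using Young's inequality, we obtain
\begin{equation}\label{eq:grad4}
\int\eta^4e^{\pm w}|\n w|^4\le C\int\eta^4e^{\pm w}(S^2+|E|^2)+C\int e^{\pm w}|\n\eta|^4,
\end{equation}
with a constant independent of the metric. Now multiply \eqref{eq:id-} or \eqref{eq:id+} by $\eta^4$ and integrate by parts. The first term on the right contributes at most $Cr^{-2}\int\eta^2e^{\pm w}(|S|+|E|)$ in absolute value. The curvature terms, which are absent in $\R^4$, contribute at most $C\int e^{\pm w}(\eta^4|\n w|^2+r^{-1}\eta^3|\n w|)$. Since $0<\theta<1$, Young's inequality and \eqref{eq:grad4} give the claim.
\end{proof}

In the rest of this section $w\in C^\infty(M)$ satisfies
\begin{equation}\label{eq:super}
N_g(w)\geq-h,\qquad h\geq0,\qquad\|h\|_{L^2}\le C_0,
\end{equation}
and constants may depend on $M,g,\theta,C_0$, but not on $w$. Since $W^{1,4}(M)$ embeds compactly in $L^8(M)$, for every $\e>0$ we have
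\begin{equation}\label{eq:pot}
\int h\phi^4\le\e\int|\n\phi|^4+C_\e\int\phi^4,\qquad\phi\in W^{1,4}(M).
\end{equation}

The next estimate is a fourth-order relative of the Picone-type inequality of \cite{DS}. It uses $\theta\geq\frac12$, that is, $\gamma_2/\gamma_3\le6$.

\begin{pro}\label{p:carl}
Under \eqref{eq:super} there is $K>0$ such that, for every $z\in C^\infty(M)$,
\begin{equation}\label{eq:carl}
\int e^{z-w}\big(-N_g(z)-K\big)\le\int e^{z-w}(R-6S_z)_+|\n(w-z)|^2 .
\end{equation}
\end{pro}

\begin{proof}
Apply \eqref{eq:id-} to $\xi=w-z$ in the metric $e^{2z}g$ and integrate over $M$. The Ricci term is a divergence and drops out. Then use \eqref{eq:grad4} with $\eta\equiv1$ in the same metric. Returning to $g$ by \eqref{eq:cocycle}, we find
$$\int e^{-\xi}\big(N_g(w)-N_g(z)\big)+c\int e^{-\xi}|\n\xi|^4\le\frac{2\theta-1}3\int e^{-\xi}(R-6S_z)|\n\xi|^2,$$
where $c>0$ depends only on $\theta$. As $0\le2\theta-1<1$, we conclude by \eqref{eq:super} and by \eqref{eq:pot} with $\phi=e^{-\xi/4}$.
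\end{proof}

We use \eqref{eq:carl} with convexified logarithmic weights, as Carleman inequalities are used to prove doubling estimates for eigenfunctions \cite{DF}.

\begin{thm}\label{t:bmo}
Under \eqref{eq:super} there are $r_0,C>0$ such that $\fint_B|w-\fint_Bw|\le C$ for every ball $B$ of radius at most $r_0$.
\end{thm}

\begin{proof}
{\bf Step 1: a weak reverse H\"older inequality.} Lemma \ref{l:cacc}, and \eqref{eq:pot} with $\phi=\eta e^{-w/4}$, give
\begin{equation}\label{eq:step1}
\int_{B_r}e^{-w}(1+r^4|\n w|^4)\le C\int_{B_{2r}}e^{-w},\qquad\int_Me^{-w}|\n w|^4\le C\int_Me^{-w}.
\end{equation}
By Sobolev's inequality for $e^{-w/4}$,
\begin{equation}\label{eq:rh}
\Big(\fint_{B_r}e^{-2w}\Big)^{1/2}\le C\fint_{B_{2r}}e^{-w}.
\end{equation}

\smallskip\noindent{\bf Step 2: balls of fixed size.} We claim that for each $s>0$ and each ball of radius $s$,
\begin{equation}\label{eq:global}
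\int_Me^{-w}\le C_s\int_{B_s}e^{-w}.
\end{equation}
Every such ball contains one member of a fixed finite family of smaller balls. So it suffices to treat one fixed small ball $B_{2s}$.

Since $M$ is connected, there is a Morse function $f$ whose critical points all lie in $B_s$. For $\lambda$ large, $b=e^{\lambda f}$ satisfies
$$\dv(|\n b|^2\n b)=\lambda^3e^{3\lambda f}\big[3\lambda|\n f|^4+\dv(|\n f|^2\n f)\big]>0\qquad\text{on }M\setminus B_s .$$
Let $z=Ab$. By \eqref{eq:semi}, as $A\to\infty$,
$$N_g(z)=-2\tau A^3\dv(|\n b|^2\n b)+O(A^2),\qquad S_z=A^2|\n b|^2+O(A).$$
Fix $A$ so that $-N_g(z)\geq K+1$ and $6S_z\geq R$ outside $B_s$. Then \eqref{eq:carl} gives
$\int_{M\setminus B_s}e^{-w}\le C\int_{B_s}e^{-w}(1+|\n w|^2)$, and the claim follows from \eqref{eq:step1}.

\smallskip\noindent{\bf Step 3: doubling.} Let $d$ be the distance from a point of $M$, let $\rho\le\frac14\min\{1,i_0\}$, and let $0<r\le\rho/16$. Set
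$$z=A\Big(-\log\tilde d+\tilde d+\frac r{\tilde d}\Big).$$
Here $\tilde d$ is a smooth non-decreasing function of $d$. It equals $\frac34r$ for $d\le\frac r2$, equals $d$ for $r\le d\le\rho$, and equals $\frac32\rho$ for $d\geq2\rho$. The two transitions are dilations of fixed profiles.

On $\{r\le d\le\rho\}$, in the notation of \eqref{eq:radial},
$$a=A\Big(1-d+\frac rd\Big)\in\Big[\frac A2,2A\Big],\qquad a'=a'''=-A\Big(d+\frac rd\Big).$$
For large $A$, \eqref{eq:radial} and \eqref{eq:error} therefore give
$$-d^4N_g(z)\geq cA^3\Big(d+\frac rd\Big)-CA^3d^2,\qquad d^2S_z\geq\tfrac14A^2-CA,$$
with $c,C$ independent of $A,r,\rho$ and of the centre. Fix $\rho$ so that $C\rho\le c/2$. Then, for all large $A$,
$$-N_g(z)-K\geq1+rd^{-5}\quad\text{and}\quad6S_z\geq R\qquad\text{on }\{r\le d\le\rho\}.$$

Let $z_\rho$ be the value of $z$ at $d=\rho$. For $1\le k\le4$ we have $|\n^kz|\le CAr^{-k}$ in $B_r$, while $z\le z_\rho$ and $|\n^kz|\le CA$ outside $B_\rho$. Hence \eqref{eq:carl} and \eqref{eq:step1} yield
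\begin{equation}\label{eq:three}
\int_{B_\rho\setminus B_r}(1+rd^{-5})e^{z-w}\le\frac{CA^4}{r^4}\int_{B_r}e^{z-w}(1+r^2|\n w|^2)+CA^4e^{z_\rho}\int_Me^{-w}.
\end{equation}
The annulus $B_{\rho/2}\setminus B_{\rho/4}$ contains a ball of radius $\rho/8$, and $z\geq z_\rho+A/4$ on it. By \eqref{eq:global}, the last term in \eqref{eq:three} is at most
$$CA^4e^{-A/4}\int_{B_{\rho/2}\setminus B_{\rho/4}}e^{z-w}.$$
We fix $A$ so large that this is absorbed by the left-hand side. The oscillation of $z$ on $B_{4r}$ is bounded independently of $r$. Using \eqref{eq:step1} once more, we arrive at
\begin{equation}\label{eq:doubling}
\int_{B_{4r}}e^{-w}\le C\int_{B_r}e^{-w}(1+r^2|\n w|^2)\le C\int_{B_{2r}}e^{-w}.
\end{equation}

\smallskip\noindent{\bf Conclusion.} By \eqref{eq:rh} and \eqref{eq:doubling}, the inequality $(\fint e^{-2w})^{1/2}\le C\fint e^{-w}$ holds on all small balls, and hence on all small cubes of a finite atlas. A weight that satisfies this inequality on all subcubes of a cube is an $A_p$ weight there for some $p$, and its logarithm has bounded mean oscillation. The bounds depend only on $C$; see \cite{CF} and \cite[Chapter V]{St}. This proves the theorem.
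\end{proof}

\section{Entire and singular solutions}\label{s:entire}

In this section we work in $\R^4$. The first two lemmas will show that each blow-up carries a definite amount of volume.

\begin{lem}\label{l:liou}
A smooth solution $w\in BMO(\R^4)$ of $N_0(w)=0$ is constant.
\end{lem}

\begin{proof}
As in \eqref{eq:rh}, Lemma \ref{l:cacc} gives $(\fint_{B_r}e^{\pm2w})^{1/2}\le C\fint_{B_{2r}}e^{\pm w}$ for all balls. In an inequality of this kind, the mean on the right may be replaced by the $L^\e$ mean for any $\e>0$, at the cost of a larger constant \cite{IN}. The John--Nirenberg inequality then yields
$$\fint_{B_{2r}}e^{2|w-c_r|}\le C,\qquad c_r=\fint_{B_{2r}}w .$$
Add the two inequalities \eqref{eq:cacc} for $w-c_r$ and let $r\to\infty$. This shows that $S,E\in L^2(\R^4)$. Now test \eqref{eq:id-} and \eqref{eq:id+}, written for $w-c_r$, with a cut-off for $B_r$. We obtain
$$\int_{B_r}(S^2+|E|^2)\le\frac C{r^2}\int_{B_{2r}\setminus B_r}e^{|w-c_r|}(|S|+|E|)\le C\Big(\int_{\R^4\setminus B_r}(S^2+|E|^2)\Big)^{1/2}\to0 .$$
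So $S=0$, and $e^w$ is a positive harmonic function.
\end{proof}

\begin{lem}\label{l:mass}
There is $\e_0>0$ with the following property. If $\nu\in\R$ and $w$ is a smooth solution of $N_0(w)=\nu e^{4w}$ in $\R^4$, bounded above and with $\int e^{4w}<\infty$, then $\nu\int e^{4w}\geq\e_0$.
\end{lem}

\begin{proof}
Let $\phi=\eta e^{w/4}$, with $\eta$ a cut-off for $B_r$. By Lemma \ref{l:cacc} and H\"older's inequality,
$\int|\n\phi|^4\le C\nu_+\int e^{5w}+O(r^{-1})$. Insert this in the Gagliardo--Nirenberg inequality $\int\phi^{20}\le C\int|\n\phi|^4\int\phi^{16}$ and let $r\to\infty$. We get
$\int e^{5w}\le C\nu_+\int e^{5w}\int e^{4w}$, and $0<\int e^{5w}<\infty$.
\end{proof}

The following monotonicity formula will force radial symmetry at infinity.

\begin{lem}\label{l:mono}
Let $N_0(w)\geq0$ in an annulus centred at $0$. Let $\langle\cdot\rangle$ denote the average over $\{|x|=e^t\}$ with respect to the weight $e^{-w}$, and define
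$$a(t)=-\langle x\cdot\n w\rangle,\qquad s(t)=\langle|x|^2S\rangle,\qquad\sigma(t)=2\Big\langle\Big||x|\n w+a\frac x{|x|}\Big|^2\Big\rangle .$$
Then
\begin{equation}\label{eq:mono}
\Big[s'+2(a-1)s-\tfrac43(1-\theta)(a^3-3a^2)\Big]'\geq(2\theta-1)s\sigma+(1-\theta)\sigma^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $v=e^{-w}$, let $\bar v(t)$ be its ordinary spherical mean, and put $b=a(a-2)$. Then $\bar v'=a\bar v$. Averaging the identity $vS=-\Delta v+2v|\n w|^2$ gives
\begin{equation}\label{eq:s}
s=b-a'+\sigma .
\end{equation}
Since $-vE$ is the trace-free Hessian of $v$,
$$\langle E(x,x)\rangle=-\frac34\,\frac{\bar v''-2\bar v'}{\bar v}=-\frac34(b+a').$$
A trace-free symmetric tensor in dimension four satisfies $|x|^4|E|^2\geq\frac43E(x,x)^2$. By Jensen's inequality, therefore,
$$\tfrac43\langle|x|^4|E|^2\rangle\geq(b+a')^2,\qquad\langle|x|^4S^2\rangle\geq s^2 .$$
The spherical mean of $vS$ is $e^{-2t}\bar vs$. Averaging \eqref{eq:id-}, we thus find
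$$s''+2(a-1)s'+(b+a')s\geq\theta s^2+(1-\theta)(b+a')^2 .$$
By \eqref{eq:s}, $(b+a')^2=(s-\sigma)^2+\frac43(a^3-3a^2)'$. So the left-hand side of \eqref{eq:mono} is at least
$-(s-\sigma)s+\theta s^2+(1-\theta)(s-\sigma)^2$, which equals the right-hand side.
\end{proof}

We now describe the singularity that a bubble leaves at larger scales. The Pohozaev fields $\mathcal P_Z$ are defined in Proposition \ref{p:poho}.

\begin{df}
A smooth solution of $N_0(w)=0$ in a punctured neighbourhood of $p$ has a \emph{balanced pole} at $p$ if:
\begin{itemize}
\item $\xi=w+2\log|x-p|$ is bounded near $p$, and $|x-p|^k|\n^k\xi|\to0$ as $x\to p$ for all $k\geq1$;
\item for each constant vector $Z$, the flux of $\mathcal P_Z$ through small spheres around $p$ vanishes.
\end{itemize}
\end{df}

This notion is invariant under isometries, dilations and the addition of constants. At a balanced pole the flux of $\Phi(w)$ is $m_0$. The flux of $\mathcal P_x=\mathcal P_{x-p}+\mathcal P_p$ is zero there, by \eqref{eq:cone} with $a=2$.

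\begin{thm}\label{t:class}
Let $\Sigma\subset\R^4$ be finite and $\nu\geq0$. Let $w$ be a smooth solution of $N_0(w)=\nu e^{4w}$ in $\R^4\setminus\Sigma$ such that
\begin{equation}\label{eq:decay}
|x||\n w|+|x|^2|\n^2w|+\nu|x|^4e^{4w}\le C\qquad\text{for large }|x|.
\end{equation}
\begin{itemize}
\item[a)] If $\nu>0$, $\Sigma=\emptyset$ and $\int e^{4w}<\infty$, then $w=-\log(A|x-p|^2+B)$ for some $A,B>0$ and $p\in\R^4$. Moreover $\nu\int e^{4w}=m_0$.
\item[b)] If $\nu=0$, $\Sigma\neq\emptyset$ and all points of $\Sigma$ are balanced poles, then $\Sigma$ is a single point $p$ and $w=-2\log|x-p|+\mathrm{const}$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:id-}, the function $\zeta=e^{-w}S$ satisfies
\begin{equation}\label{eq:zeta}
\Delta\zeta=\nu e^{3w}+e^{-w}\big[\theta S^2+\tfrac43(1-\theta)|E|^2\big]\geq0\qquad\text{in }\R^4\setminus\Sigma .
\end{equation}
It tends to $0$ at each pole, so it extends to a continuous subharmonic function on $\R^4$. In both cases the flux of $\Phi(w)$ through large spheres tends to a number $m>0$, namely $\nu\int e^{4w}$ or $m_0\#\Sigma$.

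In Steps 1 and 2 we prove that $\zeta\le0$. Suppose not. After a translation we may assume $\zeta(0)>0$.

\smallskip\noindent{\bf Step 1: $w$ is asymptotically logarithmic.} By \eqref{eq:decay} and elliptic estimates, $|x|^k|\n^kw|\le C_k$ at infinity for all $k\geq1$. In particular $w$ has uniformly bounded oscillation on large spheres. The spherical means of $\zeta$ are at least $\zeta(0)$, and $|\zeta|\le C|x|^{-2}e^{-w}$. Hence
\begin{equation}\label{eq:upper}
w\le-2\log|x|+C\qquad\text{for large }|x|.
\end{equation}
Also $s(t)>0$ for large $t$, in the notation of Lemma \ref{l:mono}. The bracket in \eqref{eq:mono} is bounded and $\frac12\le\theta<1$, so $\int^\infty\sigma^2dt<\infty$.

Let $r_j\to\infty$. Up to additive constants and a subsequence, $w(r_j\,\cdot)$ converges smoothly on compact subsets of $\R^4\setminus\{0\}$ to a solution of $N_0(w_\infty)=0$. For this limit $\sigma\equiv0$, so it is radial. By \eqref{eq:radial} its slope $a(t)$, which is bounded together with its derivatives, satisfies
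$$a''=q(a)-\frac m{2\pi^2},\qquad a'\le a(a-2)\qquad\text{on }\R .$$
Let $a_-=\inf a$ and $a_+=\sup a$. Along a minimizing sequence we have $a'\to0$ and $\liminf a''\geq0$. Thus $a_-(a_--2)\geq0$ and $q(a_-)\geq m/2\pi^2>0$. Since $q\le0$ on $(-\infty,0]$, this forces $a_-\geq2$. In the same way $q(a_+)\le m/2\pi^2$.

As $q$ is strictly increasing on $[2,\infty)$, the function $a$ equals the unique constant $a_*\geq2$ with $2\pi^2q(a_*)=m$. This constant does not depend on the sequence $r_j$. Therefore
$$|x|^k\big|\n^k(w+a_*\log|x|)\big|\to0\qquad\text{as }|x|\to\infty,\quad k\geq1 .$$

\smallskip\noindent{\bf Step 2: the contradiction.} The field $\mathcal P_x$ is divergence-free and has no flux at the poles. So its flux through large spheres is zero. By \eqref{eq:upper} and \eqref{eq:cone} this implies $a_*=2$, and hence $m=m_0$. After a dilation, Proposition \ref{p:decay} applies at infinity and shows that $w+2\log|x|$ is bounded there. Since $|x|^2S\to0$, we get $\zeta\to0$ at infinity. This contradicts $\zeta(0)>0$, and proves that $\zeta\le0$.

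\smallskip\noindent{\bf Step 3: proof of b).} The subharmonic function $\zeta\le0$ vanishes at a pole, so it vanishes identically. By \eqref{eq:zeta} we have $E=0$, which means that $e^{-w}=A|x|^2+\ell(x)$ with $\ell$ affine. This polynomial is non-negative and its zero set is the non-empty finite set $\Sigma$. Hence it equals $A|x-p|^2$.

\smallskip\noindent{\bf Step 4: proof of a).} Let $J=-e^{-2w}S\geq0$, and define $J_0>0$ by $\nu=(1-\theta)J_0^2$. Identity \eqref{eq:id0} reads
$$-\dv(e^{2w}\n J)=(1-\theta)\big[e^{4w}(J_0^2-J^2)+\tfrac43|E|^2\big].$$
Test it with $\eta^2f$, where $f=(J_0-J)_+\le J_0$ and $\eta$ is a cut-off for $B_r$. This gives
$$(1-\theta)J_0\int\eta^2e^{4w}f^2\le\int e^{2w}f^2|\n\eta|^2\le C\Big(\int_{\R^4\setminus B_r}e^{4w}\Big)^{1/2}\to0 .$$
So $J\geq J_0$. On the other hand, \eqref{eq:id+} and \eqref{eq:decay} give
$$\int\eta e^w\big[(1-\theta)e^{4w}(J^2-J_0^2)+\tfrac43\theta|E|^2\big]=-\tfrac43\int e^w\,E_{ij}\partial_{ij}\eta=O(r^{-1}).$$
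Therefore $E=0$. Being positive and non-constant, $e^{-w}$ has the stated form. Computing the flux of $\Phi(w)$ at infinity, we find $\nu\int e^{4w}=2\pi^2q(2)=m_0$.
\end{proof}

\section{Blow-up analysis}\label{s:blow}

We now prove Theorem \ref{t:main} for $0<\gamma_2/\gamma_3\le6$, passing freely to subsequences. Equation \eqref{eq:main} becomes
$$N_g(w_n)+V_n=\nu_ne^{4w_n},\qquad\int e^{4w_n}=1,$$
where $V_n$ is bounded in $C^1$ and $\nu_n\to\nu$.

Condition \eqref{eq:super} holds uniformly in $n$. This is clear if $\nu_n\geq0$. If $\nu_n<0$, Lemma \ref{l:cacc} gives $\int e^{w_n}|\n w_n|^4\le C\int e^{w_n}\le C$. Then $e^{w_n/4}$ is bounded in $W^{1,4}$, and $e^{4w_n}$ is bounded in $L^2$. In either case Theorem \ref{t:bmo} applies.

Set
$$\Lambda_n=e^{w_n}+|\n w_n|+|\n^2w_n|^{1/2}.$$
If $\Lambda_n$ is uniformly bounded, elliptic estimates give alternative i). From now on we assume $\max\Lambda_n\to\infty$.

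\begin{pro}\label{p:select}
We have $\nu>0$. There are $l\geq1$ sequences of points $x_n^i$ and scales $\e_n^i\to0$ such that:
\begin{itemize}
\item[a)] $d(x_n^i,x_n^j)/\e_n^i\to\infty$ for $i\ne j$;
\item[b)] $w_n(\exp_{x_n^i}(\e_n^ix))+\log\e_n^i$ converges in $C^4_{loc}(\R^4)$ to a function $w^i$ of the form given in Theorem \ref{t:class} a);
\item[c)] $d_n\Lambda_n\le C$ on $M$, where $d_n=\min_id(\cdot,x_n^i)$.
\end{itemize}
\end{pro}

\begin{proof}
Let $x_n$ be points such that $\e_n=1/\Lambda_n(x_n)\to0$ and, for every $L$, $\e_n\Lambda_n\le1+o(1)$ on $B_{L\e_n}(x_n)$. Put $u_n(x)=w_n(\exp_{x_n}(\e_nx))+\log\e_n$. By elliptic estimates $u_n-u_n(0)$ converges in $C^4_{loc}$. By Theorem \ref{t:bmo} the limit $u$ lies in $BMO(\R^4)$.

If $u_n(0)\to-\infty$, then $N_0(u)=0$ and $|\n u(0)|+|\n^2u(0)|^{1/2}=1$, against Lemma \ref{l:liou}. So $u_n$ itself converges to a solution of $N_0(w)=\nu e^{4w}$ with $w\le0$ and $\int e^{4w}\le1$. By Lemma \ref{l:mass}, $\nu>0$ and $\nu\int e^{4w}\geq\e_0$.

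Apply this first to a maximum point $x_n^1$ of $\Lambda_n$. Suppose that $j$ sequences have been chosen and that c) fails for them. Let $x_n^{j+1}$ maximize $d_n\Lambda_n$, and put $\e_n^{j+1}=1/\Lambda_n(x_n^{j+1})$. Then $d_n(x_n^{j+1})/\e_n^{j+1}\to\infty$, so the preceding argument applies at $x_n^{j+1}$. For $i\le j$ and every $L$, the function $d_n\Lambda_n$ is bounded on $B_{L\e_n^i}(x_n^i)$. Hence $d(x_n^i,x_n^{j+1})/\e_n^i\to\infty$ as well.

The balls $B_{L\e_n^i}(x_n^i)$ are thus disjoint for large $n$, and the process stops after at most $\nu/\e_0$ steps. This proves a) and c). These two properties imply \eqref{eq:decay} for each limit $w^i$, so b) follows from Theorem \ref{t:class}.
\end{proof}

Let $\rho_n$ be the minimum of $i_0$ and of the distances $d(x_n^i,x_n^j)$, $i\ne j$. Fix $i$, write $\e_n=\e_n^i$, and use normal coordinates at $x_n^i$. By c) and elliptic estimates,
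\begin{equation}\label{eq:ders}
|\partial^kw_n|\le C|x|^{-k}\qquad\text{for }0<|x|\le\rho_n/4,\quad1\le k\le4 .
\end{equation}
Let $\delta\in(0,\frac12]$ be as in Proposition \ref{p:decay}, and set
$$\xi_n=w_n+2\log|x|,\qquad\omega_n(r)=\max_{|x|=r}\big(r|\partial\xi_n|+r^2|\partial^2\xi_n|\big).$$
By b) there is $L$ such that, for each $L'>L$, we have $\omega_n\le\delta/2$ on $[L\e_n,L'\e_n]$ when $n$ is large. Let $r_n=r_n^i$ be the largest $r\le\rho_n/4$ such that $\omega_n\le\delta$ on $[L\e_n,r]$. Then $r_n/\e_n\to\infty$.

\begin{lem}\label{l:neck}
We have
\begin{equation}\label{eq:neck}
|x|e^{w_n}\le C\Big(\frac{\e_n}{|x|}\Big)^{1/2}\quad\text{for }L\e_n\le|x|\le r_n,\qquad\qquad\nu_n\int_{B_{r_n}(x_n^i)}e^{4w_n}\to m_0 .
\end{equation}
If $r_n\to0$, then every limit in $C^4_{loc}(B_1\setminus\{0\})$ of $w_n(r_n\,\cdot)$, up to additive constants, has a balanced pole at $0$.
\end{lem}

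\begin{proof}
On the stated range $\partial_{|x|}(w_n+\log|x|)\le-\frac1{2|x|}$, which gives the first estimate. The volume of $\{L'\e_n\le|x|\le r_n\}$ is then at most $C/L'^2$, and the limit in \eqref{eq:neck} follows from b).

Let $r_n\to0$, put $u_n=w_n(r_n\,\cdot)+\log r_n$, and let $u$ be a limit as in the statement. By \eqref{eq:error} and \eqref{eq:ders},
$$N_0(u_n)-\nu_ne^{4u_n}=O(r_n^2|x|^{-2}),\qquad|\n u_n|\le C|x|^{-1}\qquad\text{in }B_1 .$$
Hence the flux of $\Phi(u_n)$ through $\partial B_{1/2}$ tends to $m_0$. For constant $Z$, Proposition \ref{p:poho} shows that the flux of $\mathcal P_Z$ is $O(r_n^2\int_{B_1}|x|^{-3})$, which tends to $0$. By \eqref{eq:neck}, $e^{4u_n}\to0$ locally uniformly in $B_1\setminus\{0\}$. So $N_0(u)=0$ there, and the two fluxes for $u$ are $m_0$ and $0$. The bound $\omega_n\le\delta$ passes to the limit on all of $B_1\setminus\{0\}$. Proposition \ref{p:decay} now gives the required asymptotics.
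\end{proof}

\begin{lem}\label{l:sep}
The radii $r_n^i$ and the numbers $\rho_n$ are bounded away from zero.
\end{lem}

\begin{proof}
Suppose first that $r_n/\rho_n\to0$ for some $i$. Then $r_n\to0$ and $\omega_n(r_n)=\delta$. By c), up to constants $w_n(r_n\,\cdot)$ converges in $C^4_{loc}(\R^4\setminus\{0\})$ to a function $u$. By \eqref{eq:neck} and the gradient bound, $r_ne^{w_n(r_n\cdot)}\to0$ locally uniformly in $\R^4\setminus\{0\}$. So $N_0(u)=0$, and $u$ satisfies \eqref{eq:decay} with $\nu=0$. Lemma \ref{l:neck} and Theorem \ref{t:class} b) give $u=-2\log|x|+\mathrm{const}$. This contradicts $\omega_n(r_n)=\delta$. Thus $r_n^i\geq c\rho_n$ for all $i$.

Suppose next that $\rho_n\to0$, say $\rho_n=d(x_n^1,x_n^2)$. Rescale by $\rho_n$ around $x_n^1$. The points $x_n^i$ that stay at bounded distance converge to distinct points, which form a set $\Sigma$ with $\#\Sigma\geq2$. As before, we obtain a solution of $N_0(u)=0$ in $\R^4\setminus\Sigma$ satisfying \eqref{eq:decay}. The transition maps between the rescaled normal charts at these points converge smoothly to Euclidean isometries. Since $r_n^i$ is comparable to $\rho_n$, Lemma \ref{l:neck} shows that every point of $\Sigma$ is a balanced pole. This contradicts Theorem \ref{t:class} b).
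\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:sep} the points $x_n^i$ converge to distinct points $p_i$. By \eqref{eq:neck}, $w_n\to-\infty$ on $\partial B_{r_n^i}(x_n^i)$. By c) the same holds locally uniformly on the connected set $M\setminus\{p_1,\dots,p_l\}$. It then follows from \eqref{eq:neck} that
$$\nu_ne^{4w_n}dv\rightharpoonup m_0\sum_{i=1}^l\delta_{p_i},$$
which is the convergence in ii). We have $\max w_n\to\infty$ by b). Finally $\int(w_n)_+\le\int e^{4w_n}=1$, and therefore $\fint w_n\to-\infty$.
\end{proof}

\section{Existence of critical metrics}\label{s:ex}

Changing all signs if necessary, we assume $\gamma_2,\gamma_3>0$, and we put $\mu=\int U_g$. Let $M_k$ be the compact space of probability measures on $M$ supported in at most $k$ points, and let $\hat M_k$ be the cone over it. We use three known results. None of them restricts the ratio of the positive numbers $\gamma_2$ and $\gamma_3$.
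\begin{itemize}
\item[(A)] If $\mu<8\pi^2\gamma_2$, then $F_\gamma$ has a minimizer in $W^{2,2}(M)$ \cite{CY}.
\item[(B)] If $8\pi^2k\gamma_2<\mu<8\pi^2(k+1)\gamma_2$ with $k\in\N$, there is a continuous map $\varphi:M_k\to W^{2,2}(M)$ such that
$$\inf_\varpi\max_{\hat M_k}F_\gamma\circ\varpi>\max_{M_k}F_\gamma\circ\varphi,$$
where $\varpi$ ranges over the continuous extensions of $\varphi$ to $\hat M_k$. This is \cite[Proposition 6.7 and Lemma 6.8]{EM}, which build on \cite{DM}.
\item[(C)] For smooth $\tilde U$ and constant $t$, weak $W^{2,2}$ solutions of $\mathcal N_g(w)+\tilde U=te^{4w}$ are smooth \cite{UV}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:ex}]
By (A) and (C) we may assume that we are in case (B). We use Struwe's monotonicity argument \cite{Str}. Since $F_\gamma$ is invariant under the addition of constants, we work in $\mathcal H=\{w\in W^{2,2}:\int w=0\}$. Define $F_t=\mathcal A-t\mathcal B$, where
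$$\mathcal A(w)=\gamma_2\int wPw+12\gamma_3\int S^2-4\gamma_3\int R|\n w|^2+4\int U_gw,\qquad\mathcal B(w)=\log\fint e^{4w}\geq0 .$$
Then $F_\mu=F_\gamma$. The inequality $|\n w|^4\le2S^2+2(\Delta w)^2$ lets us absorb the lower-order terms, so $\mathcal A(w)\geq c\|w\|_{W^{2,2}}^2-C$ on $\mathcal H$.

The function $c(t)=\inf_\varpi\max F_t\circ\varpi$ is finite and non-increasing. For $t<\mu$ close to $\mu$, (B) gives $c(t)\geq c(\mu)>\max F_t\circ\varphi$. Fix such a $t$ at which $c$ is differentiable. Let $t_j\uparrow t$, and choose $\varpi_j$ with $\max F_{t_j}\circ\varpi_j\le c(t_j)+t-t_j$. Then $\max F_t\circ\varpi_j\to c(t)$.

Let $w$ be a point in the image of $\varpi_j$ with $F_t(w)\geq c(t)-(t-t_j)$. For large $j$,
$$\mathcal B(w)=\frac{F_{t_j}(w)-F_t(w)}{t-t_j}\le|c'(t)|+3 .$$
So $\mathcal A(w)$ is bounded, and $\|w\|\le C_t$. Suppose that $\|F_t'\|\geq\e$ on $\{\|w\|\le C_t+1,\ |F_t-c(t)|\le\e\}$ for some small $\e>0$. A gradient deformation supported in this set would fix $\varphi$ and push $\varpi_j$ below the level $c(t)$ for large $j$, which is impossible. Hence $F_t$ has a bounded Palais--Smale sequence.

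A weak limit $w$ of this sequence is a critical point. Indeed, along a subsequence $S$ converges weakly in $L^2$, the gradients converge strongly in $L^2$, and the exponentials converge in $L^1$ by Adams' inequality. After adding a constant, $w$ solves
$$\mathcal N_g(w)+U_g+\frac{t-\mu}{\mathrm{Vol}(M,g)}=te^{4w},\qquad\int e^{4w}=1,$$
and it is smooth by (C).

Now take such parameters $t_n\to\mu$. Since $\mu\notin8\pi^2\gamma_2\N$, Theorem \ref{t:main} shows that a subsequence of the corresponding solutions converges in $C^4(M)$. The limit is smooth, and the metric it defines has $U$-curvature equal to $\mu$.
\end{proof}

\section{Coefficients of opposite sign}\label{s:opp}

If $\gamma_2\gamma_3<0$, then either $\gamma_2+12\gamma_3=0$, or $\tau<0$, or $\tau>1$. The last case rests on a bounded entire solution of $N_0(u)=0$. For the coefficients of the Paneitz operator, this solution was found by phase-plane analysis in \cite[Section 3]{GM}.

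\begin{proof}[Proof of Theorem \ref{t:sharp}]
It suffices to find uniformly bounded functions $w_n$ on the torus such that $\|w_n\|_{C^4}\to\infty$ and $\mathcal N_g(w_n)\to0$ in $C^1$. We then take $\tilde U_n=-\mathcal N_g(w_n)$, which has zero integral, and $\mu_n=0$. The volume is normalized by adding bounded constants. For functions of $x_1$ alone,
$$\mathcal N_g(w)=\Big(\frac{\gamma_2}2+6\gamma_3\Big)w''''-12\gamma_3\big((w')^3\big)' .$$

\smallskip\noindent{\bf Case 1: $\gamma_2+12\gamma_3=0$.} Take $w_n=n^{-3}\sin(nx_1)$. Then $\|\mathcal N_g(w_n)\|_{C^1}=O(n^{-4})$ and $\|w_n\|_{C^4}\geq n$.

\smallskip\noindent{\bf Case 2: $\tau<0$.} The non-zero solutions of $y''=2\tau y^3$ move on the closed curves $(y')^2+|\tau|y^4=\mathrm{const}$. They are periodic and change sign after half a period, so they have zero mean. Using the scaling $y\mapsto\lambda y(\lambda\,\cdot)$, choose one with period $2\pi$, and let $u$ be a primitive of it. The functions $w_n=u(nx_1)$ solve $\mathcal N_g(w_n)=0$ exactly and have the required properties.

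\smallskip\noindent{\bf Case 3: $\tau>1$.} Let $\kappa=\sqrt{\tau^2-\tau}$ and
$$u(x)=\int_{|x|^2}^\infty\frac{2\,ds}{\kappa s^2+2\tau s+\kappa}.$$
This function is smooth and bounded on $\R^4$, and $\n^ku=O(|x|^{-2-k})$ at infinity for all $k\geq0$. Its slope $a=-x\cdot\n u$ equals $2/(\tau+\kappa\cosh2t)$, and satisfies
$$(a')^2=4a^2-4\tau a^3+\tau a^4 .$$
Differentiating gives $a''=q(a)$. Formula \eqref{eq:radial} is valid for every $\tau$, so $N_0(u)=0$.

Let $\eta$ be a cut-off for $B_1$, and regard $w_n(x)=\eta(x)u(nx)$ as a function on the torus. Then $\mathcal N_g(w_n)$ is supported in $B_2\setminus B_1$, where it is $O(n^{-2})$ in every $C^k$ norm. On the other hand $\|\n w_n\|_\infty\to\infty$.
\end{proof}

\section{Appendix}

We first record the Euclidean Pohozaev identity in divergence form; compare \cite[Proposition 7.2]{EM}.

\begin{pro}\label{p:poho}
Let $w$ be smooth in an open subset of $\R^4$, and let $\nu\in\R$. For $Z=\lambda x+Z_0$, with $\lambda\in\R$ and $Z_0\in\R^4$, set
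\begin{gather*}
\psi=\lambda+Z\cdot\n w,\qquad\mathcal L=\tfrac12\big[(1-\tau)(\Delta w)^2+\tau S^2\big],\\
\mathcal P_Z=\psi\,\Phi(w)-(\Delta w+\tau|\n w|^2)\n\psi+\Big(\mathcal L-\frac\nu4e^{4w}\Big)Z .
\end{gather*}
Then $\dv\mathcal P_Z=\psi\,(N_0(w)-\nu e^{4w})$. For $w=-a\log|x|$ and $\nu=0$, the flux of $\mathcal P_x$ through spheres centred at $0$ is
\begin{equation}\label{eq:cone}
-\pi^2a(a-2)\big[4+3\tau a(a-2)\big].
\end{equation}
\end{pro}

\begin{proof}
The divergence of the first two terms of $\mathcal P_Z$ is
$$\psi N_0(w)-(1-\tau)\Delta w\,\Delta\psi-\tau S(\Delta\psi+2\n w\cdot\n\psi).$$
We have $\Delta\psi=(Z\cdot\n+2\lambda)\Delta w$ and $\Delta\psi+2\n w\cdot\n\psi=(Z\cdot\n+2\lambda)S$. So the expression above equals $\psi N_0(w)-\dv(\mathcal LZ)$. Since $\dv(e^{4w}Z)=4\psi e^{4w}$, the identity follows.

For $w=-a\log|x|$ and $Z=x$ we have $\psi=1-a$. The flux is
$$2\pi^2\Big[(1-a)q(a)+2(1-\tau)a^2+\frac\tau2a^2(a-2)^2\Big],$$
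which simplifies to \eqref{eq:cone}.
\end{proof}

The second result says that a solution close to $-2\log|x|$, and with the same flux, differs from it by a bounded function.

\begin{pro}\label{p:decay}
There is $\delta\in(0,\frac12]$ with the following property. Let $\Omega$ be $\{0<|x|<1\}$ or $\{|x|>1\}$, and call $0$, respectively $\infty$, its end. Let $w=-2\log|x|+\xi$ be a smooth solution of $N_0(w)=\nu e^{4w}$ in $\Omega$. Assume that $\nu=0$ in the first case, and that $\nu e^{4w}=O(|x|^{-8})$ in the second. Suppose that
$$|x||\n\xi|+|x|^2|\n^2\xi|\le\delta\qquad\text{in }\Omega,$$
and that the flux of $\Phi(w)$ tends to $m_0$ at the end. Then $\xi$ is bounded near the end, and $|x|^k|\n^k\xi|\to0$ there for all $k\geq1$.
\end{pro}

\begin{proof}
Elliptic estimates give $|x|^k|\n^k\xi|\le C_k$ near the end. Multiply $\xi$ by a smooth function that vanishes near $\{|x|=1\}$ and equals $1$ outside $\{\frac12\le|x|\le2\}$. Extend the product by zero to $\R^4\setminus\{0\}$, and call it $\xi$ again.

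Let $z=-2\log|x|$. The metric $e^{2z}dx^2$ is flat. By \eqref{eq:cocycle} and the covariance of the Paneitz operator,
$$N_0(z+\xi)=\dv(\n\Delta\xi+\mathcal G)=:f,$$
where
$$\mathcal G=\tau\big[\n|\n\xi|^2-2|\n\xi|^2\n z-2(\Delta\xi+2\n z\cdot\n\xi+|\n\xi|^2)\n\xi\big].$$
The function $f$ vanishes near $0$ and is $O(|x|^{-8})$ at infinity. With an absolute constant $C_1$,
$$|\mathcal G|\le C_1\delta|x|^{-2}|\n\xi|+C\mathbf 1_{\{1/2\le|x|\le2\}}.$$

The field $\Phi(z+\xi)-\n\Delta\xi-\mathcal G$ is divergence-free. Its flux is $m_0$, as one sees where $\xi$ vanishes. Hence the flux of $\n\Delta\xi+\mathcal G$ tends to zero both at $0$ and at $\infty$, and $\int f=0$. This field is $O(|x|^{-3})$ near $0$, so $\Delta^2\xi=f-\dv\mathcal G$ holds in the sense of distributions on all of $\R^4$.

Let $\Gamma=-\frac1{8\pi^2}\log|x|$. Then
$$\n\xi=\n\Gamma*f-\n^2\Gamma*\mathcal G,$$
because the difference of the two sides is biharmonic and $O(|x|^{-1})$. As $\int f=0$, the first convolution is $O((1+|x|)^{-2})$. With another absolute constant $C_2$ we obtain
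$$|\n\xi|\le C_2\delta\,\mathcal T(|\n\xi|)+C(1+|x|)^{-2},\qquad\mathcal T\phi(x)=\int\frac{\phi(y)\,dy}{|x-y|^2|y|^2}.$$

For $0<s<2$ we have $\mathcal T(|x|^{-s})=c_s|x|^{-s}$ with $c_s<\infty$. Choose $\delta$ so that $C_2\delta c_s\le\frac12$ for $s=\frac12,1,\frac32$. Iterate the last inequality $j$ times, starting from $|\n\xi|\le C|x|^{-1}$. This gives
$$|\n\xi|\le C2^{-j}|x|^{-1}+2C|x|^{-s},\qquad s=\tfrac12,\tfrac32 .$$
Letting $j\to\infty$, we find $|x||\n\xi|\le C\min\{|x|,|x|^{-1}\}^{1/2}$. Hence $\xi$ is bounded. The statement on higher derivatives follows by interpolation on dyadic annuli.
\end{proof}

\end{document}
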